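\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SCR}{\mathcal{SCR}}
\newcommand{\Om}{\bar{\Omega}}

\title{A nested decomposition of the strong chain recurrent set\\ and its optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bernardi and Florio decomposed the strong chain recurrent set of a flow on a compact metric space by means of strongly stable sets. We first characterize these sets on an arbitrary metric space. On every separable metric space, we then obtain the decomposition from one nested family of pairs of closed sets. The pairs are cut out by the levels of a single Lyapunov function, which has the modulus of continuity of the flow. Finally, we determine exactly which moduli of continuity can be guaranteed for a Lyapunov function strict outside the strong chain recurrent set, in terms of the modulus of either the flow or its vector field. In particular, the Lipschitz theorem of Fathi and Pageault for homeomorphisms does not extend to continuous flows: it fails for vector fields with any prescribed modulus weaker than Lipschitz.
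\end{abstract}

\section{Introduction}

Consider a continuous flow $\phi=\{\phi_t\}_{t\in\R}$ on a metric space $(X,d)$. A \emph{$T$-chain} from $x$ to $y$ is a sequence $(x_i,t_i)_{i=1,\dots,k}$ with $k\ge1$, $x_1=x$ and all $t_i\ge T$. Its \emph{cost} is
\[
\sum_{i=1}^k d(\phi_{t_i}(x_i),x_{i+1}),\qquad\text{where } x_{k+1}:=y .
\]
For $Y\subseteq X$, let $\Om(Y)$ be the set of points which, for every $T>0$, are reached from $Y$ by $T$-chains of arbitrarily small cost. Easton's \emph{strong chain recurrent set} \cite{E} is
\[
\SCR(\phi)=\{x\in X:\ x\in\Om(x)\}.
\]
Measuring a chain by its largest jump gives instead Conley's chain recurrent set. For compact $X$, Conley \cite{C} described the latter through attractor--repeller pairs. Bernardi and Florio \cite{BF1} found the following substitute for attractors in the theory of strong chains.

\medskip\noindent
DEFINITION (\cite{BF1}). \textit{A closed set $B$ is strongly stable if it has closed nested neighborhoods $U_\eta$, indexed by an interval $(0,\rho)$, and there are times $t(\eta)>0$, bounded on compact subsets of $(0,\rho)$, for which}
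\begin{itemize}
\item[$(i)$] \textit{$d(x,U_\eta)<\lambda-\eta$ implies $x\in U_\lambda$, whenever $0<\eta<\lambda<\rho$;}
\item[$(ii)$] $B=\bigcap_\eta\omega(U_\eta)$;
\item[$(iii)$] \textit{$\phi_t(U_\eta)\subseteq U_\eta$ for all $t\ge t(\eta)$.}
\end{itemize}

\noindent For $X$ compact and $Y$ closed, they proved that $\Om(Y)$ is the intersection of the strongly stable sets containing $\omega(Y)$. They deduced that
\begin{equation}\label{BF}
\SCR(\phi)=\bigcap\{B\cup B^\bullet:\ B\text{ is strongly stable}\},
\end{equation}
with $B^\bullet=\{x:\ \omega(x)\cap B=\emptyset\}$. The sets $B\cup B^\bullet$ need not be closed, and there may be uncountably many of them. Bernardi, Florio and Wiseman \cite{BFW} showed that one may pass to their closures and to a countable subfamily. This gave a continuous Lyapunov function which is strict outside $\SCR(\phi)$.

More is true in discrete time. Fathi and Pageault \cite{FP1} obtained a \emph{Lipschitz} Lyapunov function, strict outside the strong chain recurrent set, for \emph{every} homeomorphism of a compact metric space; see \cite{AW} for discrete time on general spaces. For flows, Lipschitz Lyapunov functions were constructed in \cite{ABC,BF2} assuming that the maps $\phi_t$ are Lipschitz, locally uniformly in $t\ge0$. The difficulty of removing this assumption is pointed out in \cite{BFW}, and the recent survey \cite[Theorem 3.5]{BSW} records the same two cases, continuous and Lipschitz.

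In this paper we strengthen both theorems of \cite{BF1} and settle the question of regularity for all moduli of continuity. Limit sets may be empty on a noncompact space, so we use the following terminology. A strongly stable set $B$ \emph{absorbs} $Y$ if the family $(U_\eta)$ can be chosen so that each $U_\eta$ contains $\phi_t(Y)$ for all large $t$. We put
\[
B^\bullet:=\{x\in X:\ B\text{ does not absorb }x\}.
\]
When $X$ is compact, $B$ absorbs $Y$ exactly when $\omega(Y)\subseteq B$, and $B^\bullet$ is the set considered above (Lemma \ref{compact}). Our first result shows that no intersection is needed to describe $\Om(Y)$.

\medskip\noindent
THEOREM 1. \textit{Let $\phi$ be a continuous flow on an arbitrary metric space $X$.}
\begin{itemize}
\item[$(a)$] \textit{For every $Y\subseteq X$, the set $\Om(Y)$ is itself strongly stable. It is the smallest strongly stable set absorbing $Y$.}
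\item[$(b)$] \textit{A set $B$ is strongly stable if and only if $\Om(B)=B$.}
\item[$(c)$] \textit{The decomposition \eqref{BF} holds.}
\end{itemize}

The second result replaces the family in \eqref{BF} by a totally ordered one. It also replaces $B^\bullet$ by a closed set which is strongly stable for the reversed flow. Below, ``class $C^\sigma$'' means ``with modulus of continuity a multiple of $\sigma$''; see Definition \ref{moduli}.

\medskip\noindent
THEOREM 2. \textit{Let $\phi$ be a continuous flow on a separable metric space $X$. There is a continuous Lyapunov function $h:X\to[0,1]$ such that, setting}
\[
B_c:=\{x:\ h(\phi_t(x))\le c\ \ \forall t\in\R\},\qquad R_c:=\{x:\ h(\phi_t(x))\ge c\ \ \forall t\in\R\},
\]
\textit{the following statements hold.}
\begin{itemize}
\item[$(a)$] \textit{For every $c$, the set $B_c$ is strongly stable for $\phi$, the set $R_c$ is strongly stable for the reversed flow, and $B_c^\bullet\subseteq R_c$.}
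\item[$(b)$] $\displaystyle \SCR(\phi)=\bigcap_{c\in\Q}(B_c\cup R_c)=\bigcap_{c\in\Q}(B_c\cup B_c^\bullet)$.
\item[$(c)$] \textit{$h$ is strict outside $\SCR(\phi)$ and its restriction to $\SCR(\phi)$ is $1$-Lipschitz. If $y\in\Om(x)$ then $h(y)\le h(x)$, with equality if and only if $x\in\Om(y)$.}
\item[$(d)$] \textit{If $\phi$ is of class $C^\sigma$, then $h$ can be chosen of class $C^\sigma$.}
\end{itemize}

Separability cannot be dropped (Example \ref{nonsep}). Theorem 2 contains the existence theorems of \cite{BF2} and \cite{BFW}. Our last result shows that $(d)$ is optimal for every modulus, and gives the corresponding threshold for vector fields.

\medskip\noindent
THEOREM 3. \textit{Let $M$ be a closed connected Riemannian manifold of dimension at least $2$, and let $\mu,\sigma$ be moduli of continuity.}
\begin{itemize}
\item[$(a)$] \textit{All flows of class $C^\mu$ on $M$ have a Lyapunov function of class $C^\sigma$ strict outside the strong chain recurrent set if and only if $\mu(r)=O(\sigma(r))$ as $r\to0$.}
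\item[$(b)$] \textit{The flows of all uniquely integrable vector fields of class $C^\mu$ on $M$ have such a function if and only if either $\mu(r)=O(r)$ as $r\to 0$, or}
\begin{equation}\label{crit}
\lim_{r\to0^+}\int_r^{\sigma(r)}\frac{ds}{\mu(s)}=+\infty .
\end{equation}
\end{itemize}
\textit{If $M=\T^2$ and the condition in $(a)$ or $(b)$ fails, the corresponding counterexample can be chosen so that all its Lyapunov functions of class $C^\sigma$ are constant, while its strong chain recurrent set misses an open annulus.}

\medskip
Taking $\sigma(r)=r$, we see that the Lipschitz assumption in \cite{ABC,BF2} cannot be replaced by any weaker modulus of continuity. Abbondandolo, Bernardi and Cardin \cite[Section 3]{ABC} suspected that, for general flows, strong chain transitivity becomes strictly weaker when arbitrarily short times are allowed. Corollary \ref{cor:ABC} confirms this. Continuous flows with no non-constant \emph{smooth} Lyapunov function were found earlier by Fathi and Pageault \cite{FP2}.

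Several tools are borrowed. The cost function $L_T$ of Section \ref{chains}, and its regularization by a maximum along orbits, are those of \cite{ABC}, where the method of \cite{FP1} is adapted to flows. Summing countably many Lyapunov functions goes back to \cite{C}. The minimality argument in Theorem 1 is the one of \cite[Theorem 4.1]{BF1}. In Theorem 3, sufficiency follows quickly from these methods, and the main point is necessity.

Section \ref{prel} fixes the terminology and Section \ref{chains} contains the facts about chains that we need. Theorems 1 and 2 are proved in Section \ref{dec}. Theorem 3 is proved in Section \ref{reg}, which ends with the case of dimension one.

\section{Preliminaries}\label{prel}

Unless otherwise stated, $(X,d)$ is any nonempty metric space and $\phi:\R\times X\to X$ is a continuous flow. The reversed flow is $\{\phi_{-t}\}_{t\in\R}$. A set $C$ is invariant if $\phi_t(C)=C$ for all $t\in\R$. The set
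\[
\omega(Y):=\bigcap_{T\ge0}cl\big(\phi_{[T,+\infty)}(Y)\big)
\]
is closed and invariant, and it contains every invariant subset of $Y$. In particular, strongly stable sets are invariant. The empty set is strongly stable, with $U_\eta=\emptyset$.

\begin{lemma}\label{compact}
Let $X$ be compact and $B$ strongly stable. Then $B$ absorbs $Y$ if and only if $\omega(Y)\subseteq B$. Moreover, $B^\bullet=\{x:\ \omega(x)\cap B=\emptyset\}$.
\end{lemma}
\begin{proof}
If $B$ absorbs $Y$, then $\omega(Y)$ is an invariant subset of each $U_\eta$, so $\omega(Y)\subseteq\bigcap_\eta\omega(U_\eta)=B$. If $\omega(Y)\subseteq B$, the decreasing compact sets $cl(\phi_{[T,+\infty)}(Y))$ eventually lie in the interior of $U_\eta$, so $B$ absorbs $Y$. Finally, if $\omega(x)$ meets $B$, the orbit of $x$ enters every $U_\eta$, and $B$ absorbs $x$ by $(iii)$. Since $\omega(x)\neq\emptyset$, the last assertion follows.
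\end{proof}

\begin{definition}{\em (Lyapunov function)}\\
A Lyapunov function is a continuous $h:X\to\R$ with $h\circ\phi_t\le h$ for all $t\ge0$. It is strict outside $\SCR(\phi)$ if $h(\phi_t(x))<h(x)$ whenever $x\notin\SCR(\phi)$ and $t>0$.
\end{definition}

\begin{definition}\label{moduli}{\em (Moduli of continuity)}\\
A modulus is a continuous, concave, nondecreasing function $\sigma:[0,+\infty)\to[0,+\infty)$ which vanishes exactly at $0$. A map $g$ between metric spaces is of class $C^\sigma$ if, for some constant $C$,
\[
d(g(x),g(y))\le C\,\sigma(d(x,y))\qquad\text{whenever } d(x,y)\le1 .
\]
A flow is of class $C^\sigma$ if, for every $T>0$, the maps $\phi_t$ with $0\le t\le T$ satisfy this inequality with a common constant $C_T$.
\end{definition}

By concavity, $\sigma$ is subadditive and $\sigma(r)/r$ is nonincreasing. Hence Lipschitz maps are of class $C^\sigma$, and
\begin{equation}\label{conc}
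\sigma(w)\min\{1,r/w\}\le\sigma(r)\qquad\forall r\ge0,\ w>0 .
\end{equation}
A vector field on a closed manifold is of class $C^\mu$ if its coefficients in charts are locally of class $C^\mu$. A continuous vector field is \emph{uniquely integrable} if every initial value problem has only one solution. On a closed manifold, it then generates a continuous flow. We write $\T=\R/\Z$.

\section{Strong chain recurrence in metric spaces}\label{chains}

For $Y\ne\emptyset$ and $T>0$, let $L_T(Y,x)$ be the infimum of the costs of the $T$-chains from points of $Y$ to $x$. Thus
\[
\Om(Y)=\{x\in X:\ L_T(Y,x)=0\ \ \forall T>0\}.
\]
The lemmas of this section are variants of statements in \cite{ABC,BF1}. We include the proofs, since we assume neither compactness nor uniform continuity.

\begin{lemma}\label{L}
$L_T(Y,x)$ is $1$-Lipschitz in $x$ and nondecreasing in $T$. If $t\ge T$, then $L_T(Y,\phi_t(x))\le L_T(Y,x)$ for all $x\in X$, and $L_T(Y,\phi_t(y))=0$ for all $y\in Y$.
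\end{lemma}
\begin{proof}
Moving the endpoint of a chain affects only its last jump. Increasing $T$ leaves fewer chains. Appending $(x,t)$ to a chain ending at $x$ gives a chain of the same cost ending at $\phi_t(x)$. The single pair $(y,t)$ is a chain of cost $0$ from $y$ to $\phi_t(y)$.
\end{proof}

\begin{lemma}\label{inv}
$\Om(Y)$ is closed and invariant, and $\Om(\phi_s(Y))=\Om(Y)$ for all $s\in\R$. If $Y$ is invariant, then $Y\subseteq\Om(Y)$.
\end{lemma}
\begin{proof}
Closedness and the last assertion follow from Lemma \ref{L}. Let $x\in\Om(Y)$, and take a $(T+|s|)$-chain $(x_i,t_i)_{i=1,\dots,k}$ from $Y$ to $x$ of cost less than $\varepsilon$. Replacing $(x_1,t_1)$ by $(\phi_s(x_1),t_1-s)$ gives a $T$-chain of the same cost from $\phi_s(Y)$ to $x$. So $\Om(Y)\subseteq\Om(\phi_s(Y))$, and equality follows by using $-s$. Replacing instead $t_k$ by $t_k+s$ gives a $T$-chain from $Y$ to $\phi_s(x)$ of cost at most
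\[
\varepsilon+\sup\{d(\phi_s(z),\phi_s(x)):\ d(z,x)<\varepsilon\}.
\]
This tends to $0$ with $\varepsilon$, so $\phi_s(x)\in\Om(Y)$.
\end{proof}

\begin{lemma}\label{nbhd}
$\Om(x)=\bigcap\{\Om(Y):\ Y\text{ is a neighborhood of }x\}$.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ is clear. Let $y$ belong to the intersection and fix $\varepsilon,T>0$. Choose a neighborhood $Y$ of $x$ such that $d(\phi_T(x),\phi_T(x'))<\varepsilon$ for $x'\in Y$, and a $2T$-chain of cost less than $\varepsilon$ from $Y$ to $y$. Replace its first pair $(x_1,t_1)$ by the two pairs $(x,T)$ and $(\phi_T(x_1),t_1-T)$. The result is a $T$-chain from $x$ to $y$ of cost less than $2\varepsilon$.
\end{proof}

We call $u:X\to\R$ \emph{$T$-monotone} if it is $1$-Lipschitz and $u\circ\phi_t\le u$ for all $t\ge T$.

\begin{lemma}\label{mono}
Let $u$ be $T$-monotone. If there is a $T$-chain of cost $e$ from $x$ to $y$, then $u(y)\le u(x)+e$. Moreover, $u$ is constant along the orbit of each point of $\SCR(\phi)$.
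\end{lemma}
\begin{proof}
For the first claim, add the inequalities $u(x_{i+1})\le u(x_i)+d(\phi_{t_i}(x_i),x_{i+1})$. If $x\in\SCR(\phi)$, Lemma \ref{inv} gives $\phi_s(x)\in\Om(\phi_t(x))$ for all $s,t\in\R$. Hence $u(\phi_s(x))\le u(\phi_t(x))$ for all $s,t$.
\end{proof}

\section{Strongly stable sets and the nested decomposition}\label{dec}

The strongly stable sets used in \cite{BF1} come from the sublevel sets of $L_T(Y,\cdot)$ for one fixed $T$. To obtain $\Om(Y)$ itself, we let the time depend on the level.

\begin{proof}[Proof of Theorem 1]
$(a)$ We may assume $Y\neq\emptyset$. For $\eta\in(0,1)$, set
\[
U_\eta:=\{x\in X:\ L_{1/\eta}(Y,x)\le\eta\},\qquad t(\eta):=1/\eta .
\]
By Lemma \ref{L}, these sets are closed nested neighborhoods of $\Om(Y)$, they satisfy $(iii)$, and $\phi_t(Y)\subseteq U_\eta$ for $t\ge1/\eta$. If $\eta<\lambda$ and $d(x,U_\eta)<\lambda-\eta$, then
\[
L_{1/\lambda}(Y,x)\le L_{1/\eta}(Y,x)\le\eta+d(x,U_\eta)<\lambda ,
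\]
which proves $(i)$. If $x$ lies in every $U_\eta$, then $L_T(Y,x)\le\eta$ for all $\eta<\min\{1,1/T\}$. Therefore $\bigcap_\eta U_\eta=\Om(Y)$. The invariance of $\Om(Y)$ and $(iii)$ give
\[
\Om(Y)\subseteq\omega(U_\eta)\subseteq U_\eta ,
\]
and $(ii)$ follows. So $\Om(Y)$ is strongly stable and absorbs $Y$.

Now let $B$ be any strongly stable set absorbing $Y$, and let $(U_\eta)_{\eta\in(0,\rho)}$ denote a family for $B$ which witnesses this. Fix $\eta\in(0,\rho)$. Choose $T\ge\sup\{t(\lambda):\ \eta/2\le\lambda\le\eta\}$ such that $\phi_t(Y)\subseteq U_{\eta/2}$ for $t\ge T$. Consider a $T$-chain $(x_i,t_i)_{i=1,\dots,k}$ from $Y$ to $x_{k+1}$ of cost less than $\eta/2$. There are numbers
\[
\eta/2=\lambda_0<\lambda_1<\dots<\lambda_k<\eta\qquad\text{with}\qquad d(\phi_{t_i}(x_i),x_{i+1})<\lambda_i-\lambda_{i-1}.
\]
Using $(i)$ and $(iii)$ alternately, we get $\phi_{t_i}(x_i)\in U_{\lambda_{i-1}}$ and $x_{i+1}\in U_{\lambda_i}$ for all $i$. Thus $\Om(Y)\subseteq U_\eta$. By invariance $\Om(Y)\subseteq\omega(U_\eta)$, and $(ii)$ gives $\Om(Y)\subseteq B$.

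$(b)$ If $\Om(B)=B$, apply $(a)$. Conversely, a strongly stable set $B$ is invariant, so it absorbs itself. Then $\Om(B)\subseteq B$ by $(a)$, and $B\subseteq\Om(B)$ by Lemma \ref{inv}.

$(c)$ If $x\in\SCR(\phi)$ and $x\notin B^\bullet$, then $x\in\Om(x)\subseteq B$ by $(a)$. If $x\notin\SCR(\phi)$, the strongly stable set $B=\Om(x)$ absorbs $x$ and does not contain it.
\end{proof}

As with attractors, countably many strongly stable sets suffice to recover the order between recurrent points.

\begin{corollary}
Let $(Y_n)$ be a countable base of $X$ and let $x\in\SCR(\phi)$. Then $y\in\Om(x)$ if and only if each of the strongly stable sets $\Om(Y_n)$ which contains $x$ also contains $y$.
\end{corollary}
\begin{proof}
If $x\in\Om(Y_n)$, then $\Om(x)\subseteq\Om(Y_n)$ by Theorem 1. For the converse, note that $x\in Y_n$ implies $x\in\Om(Y_n)$, and apply Lemma \ref{nbhd}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
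\emph{Construction of $h$ and proof of $(d)$.} Enumerate as $(Y_n,T_n,q_n)_{n\ge1}$ all the triples made of a nonempty set from a countable base of $X$, a positive integer and a nonnegative rational number. By Lemma \ref{L}, the function $u_n:=\min\{1,L_{T_n}(Y_n,\cdot)\}$ is $T_n$-monotone. Consequently
\[
g_n(x):=\sup_{s\ge q_n}u_n(\phi_s(x))=\max_{q_n\le s\le q_n+T_n}u_n(\phi_s(x)).
\]
The first expression shows that $g_n$ does not increase along orbits, and the second that it is continuous. Choose $0<p_n\le2^{-n}$ and define the Lyapunov function
\[
h:=\sum_{n\ge1}p_n\,g_n .
\]
If $\phi$ is of class $C^\sigma$, then $g_n$ is of class $C^\sigma$ with constant $C_{q_n+T_n}$. In this case we also require $p_nC_{q_n+T_n}\le2^{-n}$, which gives $(d)$.

\smallskip
\emph{Proof of $(a)$.} Call a chain \emph{exact} if its last jump is zero. Consider an exact $S$-chain of cost $e$ from $x$ to $z$, an index $n$ with $q_n+T_n\le S$, and $s\ge0$. Remove the first $q_n$ units of time from the first orbit segment and prolong the last segment by $s$. This gives a $T_n$-chain of cost $e$ from $\phi_{q_n}(x)$ to $\phi_s(z)$. By Lemma \ref{mono}, $u_n(\phi_s(z))\le u_n(\phi_{q_n}(x))+e$. Therefore
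\begin{equation}\label{gexact}
g_n(z)\le g_n(x)+e\qquad\text{if }q_n+T_n\le S .
\end{equation}
Summing over $n$, we obtain
\begin{equation}\label{hexact}
h(z)\le h(x)+e+r(S),\qquad r(S):=\sum_{n:\ q_n+T_n>S}p_n ,
\end{equation}
and $r(S)\to0$ as $S\to+\infty$.

Let $y\in\Om(Y)$. For each $j\ge1$, take a $j$-chain from $Y$ to $y$ of cost less than $1/j$ and omit its last jump. We get exact chains from $Y$ to points $z_j\to y$. By \eqref{gexact}, \eqref{hexact} and continuity at $y$,
\begin{equation}\label{forward}
g_n(y)\le\sup_Y g_n\quad\forall n,\qquad\qquad h(y)\le\sup_Y h .
\end{equation}
In particular, $\Om(\{h\le c\})$ is an invariant subset of $\{h\le c\}$, so it lies in $B_c$. On the other hand, $B_c\subseteq\Om(B_c)\subseteq\Om(\{h\le c\})$ by Lemma \ref{inv}. Hence $B_c=\Om(\{h\le c\})$. By Theorem 1, $B_c$ is strongly stable and absorbs $\{h\le c\}$. The orbit of a point $x\notin R_c$ meets $\{h\le c\}$, so $B_c$ absorbs $x$. This proves $B_c^\bullet\subseteq R_c$.

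Write $\Om^-$ for the operator $\Om$ of the reversed flow, and let $y\in\Om^-(Y)$. Take a $j$-chain $(x_i,t_i)_{i=1,\dots,k}$ of the reversed flow from $Y$ to $y$, of cost less than $1/j$, and put $x_i':=\phi_{-t_i}(x_i)$. Then $(x'_k,t_k),\dots,(x'_1,t_1)$ is an exact $j$-chain of $\phi$ from $x'_k$ to $x_1\in Y$. Its cost is less than $1/j$, and $d(x'_k,y)<1/j$. Letting $j\to\infty$ in \eqref{hexact} gives $h(y)\ge\inf_Yh$. As before, $R_c=\Om^-(\{h\ge c\})$, which is strongly stable for the reversed flow.

\smallskip
\emph{Proof of $(c)$.} If $x\in\SCR(\phi)$, each $u_n$ is constant on the orbit of $x$ by Lemma \ref{mono}. So $h$ is constant on that orbit, and
\begin{equation}\label{onSCR}
g_n=u_n\quad\text{on }\SCR(\phi).
\end{equation}
Thus $h$ is $1$-Lipschitz on $\SCR(\phi)$.

Let $x\notin\SCR(\phi)$. By Lemma \ref{nbhd}, there are a basic set $Y\ni x$ and an integer $T\ge1$ with $L_T(Y,x)>0$. The continuous function
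\[
G(q):=\sup_{s\ge q}\,\min\{1,L_T(Y,\phi_s(x))\},\qquad q\ge0,
\]
is positive at $0$ and vanishes for $q\ge T$. Suppose that $h(\phi_t(x))=h(x)$ for some $t>0$. Then $g_n(\phi_t(x))=g_n(x)$ for all $n$. So $G(q+t)=G(q)$ for all rational $q\ge0$, and hence for all real $q\ge0$. This is impossible, so $h$ is strict outside $\SCR(\phi)$.

Let $y\in\Om(x)$. By \eqref{forward}, $h(y)\le h(x)$, with equality if also $x\in\Om(y)$. Conversely, suppose $h(y)=h(x)$. By \eqref{forward} again, $g_n(y)=g_n(x)$ for all $n$. First take any $n$ with $x\in Y_n$ and $q_n=0$. The orbit of $y$ lies in $\Om(Y_n)$, so $u_n(x)\le g_n(x)=g_n(y)=0$. By Lemma \ref{nbhd}, $x\in\SCR(\phi)$. Next take any $n$ with $y\in Y_n$ and $q_n=T_n$. By \eqref{onSCR} and Lemma \ref{L}, $u_n(x)=g_n(x)=g_n(y)=0$. Lemma \ref{nbhd} now gives $x\in\Om(y)$.

\smallskip
\emph{Proof of $(b)$.} A point lies in $B_c\cup R_c$ for all rational $c$ if and only if $h$ is constant on its orbit. We have just seen that this characterizes $\SCR(\phi)$. The second equality follows from the inclusions $\SCR(\phi)\subseteq B_c\cup B_c^\bullet\subseteq B_c\cup R_c$.
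\end{proof}

\begin{remark}
If $X$ is compact, every point outside $B_c\cup R_c$ has its $\omega$-limit in $B_c$ and its $\alpha$-limit in $R_c$, since $h$ crosses the value $c$ along its orbit. So $(B_c,R_c)$ behaves like an attractor--repeller pair, except that the two sets may meet inside $h^{-1}(c)$.
\end{remark}

\begin{example}\label{nonsep}
Theorem 2 fails without separability. Let $X$ be the complete graph whose vertices are the countable ordinals, with edges of length $1$ and the path metric. On each edge, let the flow go from the smaller ordinal to the larger one according to $\dot s=s(1-s)$. Given a vertex $\gamma$, take the function which is $1$ at the vertices $\le\gamma$, is $0$ at the other vertices, and is affine on the edges. It is a $1$-Lipschitz Lyapunov function. By Lemma \ref{mono}, $\SCR(\phi)$ is therefore the set of vertices. A Lyapunov function strict outside $\SCR(\phi)$ would be a strictly decreasing real function on the countable ordinals, and no such function exists.
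\end{example}

\section{Optimal regularity of Lyapunov functions}\label{reg}

We now construct the counterexamples for Theorem 3. We start from an invariant circle made of an arc of fixed points and one orbit joining its ends. Thin strips accumulate on this circle. Alongside the fixed arc, orbits move forward in the middle of each strip and backward near its sides, and they cross the middle in bounded time. With frequent small jumps one can stay in the middle and travel along the arc almost for free; this forces regular Lyapunov functions to be constant on the circle. A chain with long times cannot do so, because it is carried to the sides.

\medskip
Suppose that the condition in Theorem 3$(a)$ or in Theorem 3$(b)$ fails. We refer to these as cases $(a)$ and $(b)$. We claim that there are a modulus $\nu$, a constant $\Lambda\ge0$ and numbers $0<\delta_n\le w_n\to0$ such that, with $\ell_n:=\mu(w_n)$,
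\begin{equation}\label{scales}
\frac{\sigma(\delta_n)}{\ell_n}\to0,\qquad \nu(w_n)\ge w_n,\qquad\int_{\delta_n}^{w_n}\frac{ds}{\nu(s)}\le\Lambda .
\end{equation}
In case $(a)$, choose $\delta_n\to0$ with $\sigma(\delta_n)/\mu(\delta_n)\to0$, and put $w_n=\delta_n$ and $\nu(r)=r$. In case $(b)$, choose $\delta_n\to0$ along which the integral in \eqref{crit} is bounded above, and put $w_n=\max\{\delta_n,\sigma(\delta_n)\}$ and $\nu=\mu$. In this case $\mu(r)/r\to+\infty$ as $r\to0$, so \eqref{scales} holds after discarding finitely many terms.

Set $S:=16+8\Lambda$. Passing to a subsequence, indexed by $n\ge4$, we may assume that
\[
4w_n<2^{-n-2},\qquad \ell_n\le\frac1{20S}.
\]

\begin{lemma}\label{beta}
There are Lipschitz functions $\beta_n:\R\to[0,+\infty)$, positive exactly on $(-3w_n,3w_n)$ and equal to $\delta_n$ on $[0,\delta_n]$, such that
\[
|\beta_n(\zeta)-\beta_n(\zeta')|\le\nu(|\zeta-\zeta'|)\qquad\text{and}\qquad\int_{-2w_n}^{2w_n}\frac{d\zeta}{\beta_n(\zeta)}\le\frac S2 .
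\]
\end{lemma}
\begin{proof}
We omit the index $n$. The function $\tilde\nu(s):=\min\{\nu(s),\,s\,\nu(\delta)/\delta\}$ is a Lipschitz modulus. It is at most $\nu$, and it equals $\nu$ on $[\delta,+\infty)$. Put
\[
\beta(\zeta):=\min\Big\{\delta+\tilde\nu\big((|\zeta|-\delta)_+\big),\ \ \tilde\nu\big((3w-|\zeta|)_+\big)\Big\}.
\]
This function is positive exactly on $(-3w,3w)$, and $|\beta(\zeta)-\beta(\zeta')|\le\tilde\nu(|\zeta-\zeta'|)$ by subadditivity. For $|\zeta|\le2w$, the second term of the minimum is at least $\nu(w)\ge w\ge\delta$. Hence $\beta=\delta$ on $[0,\delta]$. The first term is always at least $\delta$, and it is at least $\nu(\zeta/2)$ for $\zeta\ge2\delta$. Therefore
\[
\int_0^{2w}\frac{d\zeta}{\beta(\zeta)}\le\int_0^{2\delta}\frac{d\zeta}{\delta}+\int_{2\delta}^{2w}\frac{d\zeta}{\nu(\zeta/2)}+\int_0^{2w}\frac{d\zeta}{w}\le4+2\Lambda=\frac S4 .
\]
Since $\beta$ is even, the lemma follows.
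\end{proof}

Let $A:\R\to[-1,1]$ be the even continuous function which equals $1$ on $[0,1]$, $-1$ on $[2,3]$ and $0$ on $[4,+\infty)$, and is affine on $[1,2]$ and on $[3,4]$. Put $z_n:=(-1)^n2^{-n}$, $K_n:=[z_n-3w_n,z_n+3w_n]$ and
\[
a(z):=\sum_{n\ge4}\ell_n\,A\Big(\frac{z-z_n}{w_n}\Big),\qquad b(z):=\sum_{n\ge4}\beta_n(z-z_n).
\]
In each sum, the terms have disjoint supports. These supports lie in $[-\frac1{10},\frac1{10}]\setminus\{0\}$ and accumulate only at $0$. So $a$ and $b$ vanish at $0$ and are locally Lipschitz away from $0$. At most two terms contribute to a difference of two values. By \eqref{conc} and Lemma \ref{beta},
\begin{equation}\label{ab}
|a(z)-a(z')|\le4\mu(|z-z'|),\qquad|b(z)-b(z')|\le2\nu(|z-z'|).
\end{equation}
Fix a smooth $f:\T\to[0,+\infty)$ which vanishes exactly on $[0,\frac12]$ and is at least $1$ on $[\frac58,\frac78]$. We consider the vector field
\begin{equation}\label{V}
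V(y,\xi):=\chi(\xi)\Big[\big(f(y)+a(z)\big)\frac{\partial}{\partial y}+\gamma(z)\frac{\partial}{\partial z}\Big],\qquad (y,\xi)\in\T\times N,
\end{equation}
where $z$ is the first coordinate of $\xi$, in two versions.
\begin{itemize}
\item \emph{Toral version.} Here $N=Q=\T$ and $\chi\equiv1$. We regard $a$ and $b$ as functions on $\T$ and put $\gamma:=b+d(\cdot,Z)$, where $Z:=\{0\}\cup\bigcup_nK_n$. The zeros of $\gamma$ are $0$ and the endpoints of the intervals $K_n$.
\item \emph{Local version.} Here $N=\R^{m-1}$ with $m\ge2$, $Q=[-1,1]^{m-1}$ and $\gamma:=b$. The function $\chi\ge0$ is smooth, compactly supported and equal to $1$ on $Q$.
\end{itemize}
In both versions, $\gamma(z)=\beta_n(z-z_n)$ on $K_n$.

\begin{lemma}\label{flow}
$V$ is of class $C^\mu$ and uniquely integrable. In case $(a)$, its flow is also of class $C^\mu$.
\end{lemma}
\begin{proof}
The regularity of $V$ follows from \eqref{ab}. The equation for $\xi$ does not involve $y$, and only the coordinate $z$ moves. This scalar equation is locally Lipschitz away from $z=0$, and it has equilibria accumulating at $0$ from both sides. No solution can cross these equilibria, so no solution can reach or leave $z=0$. Hence $\xi(t)$ is unique. The remaining equation is Lipschitz in $y$, so $y(t)$ is unique too.

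In case $(a)$, the equation for $\xi$ is Lipschitz. Take two solutions at initial distance $r\le1$, lifted to the universal cover, and fix $T$. With constants depending only on $T$, we have $|\xi_1-\xi_2|\le Cr$ on $[0,T]$. By \eqref{ab},
\[
|\dot y_1-\dot y_2|\le C'|y_1-y_2|+C'\mu(r).
\]
Gronwall's lemma gives $|y_1-y_2|\le C''\mu(r)$ on $[0,T]$.
\end{proof}

Denote by $\psi$ the flow of $V$. It leaves $\T\times Q$ and the circle $\T\times\{0\}$ invariant. Fix a smooth $1$-Lipschitz function $u:\T\to[0,+\infty)$ with $u'>0$ on $(\frac18,\frac38)$, $u'<0$ on $(\frac58,\frac78)$ and $u'=0$ elsewhere.

\begin{lemma}\label{barrier}
Along every orbit $(y(t),\xi(t))$ in $\T\times Q$, we have $u(y(t))\le u(y(0))$ for all $t\ge S$. If $y(0)\in(\frac58,\frac78)$, then $u(y(S))<u(y(0))$.
\end{lemma}
\begin{proof}
Every $t\ge S$ is a sum of numbers in $[S,2S]$, so we may assume $t\in[S,2S]$. We first show that
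\begin{equation}\label{drift}
\int_0^ta(z(s))\,ds\le0 .
\end{equation}
Each $K_n$ is invariant for the motion of $z$, and $a\le0$ outside $\bigcup_nK_n$. So we may suppose that $z(s)$ stays in some $K_n$. By Lemma \ref{beta}, it spends a total time at most $S/2$ in $(z_n-2w_n,z_n+2w_n)$, where $a\le\ell_n$. On the rest of $K_n$ we have $a=-\ell_n$. The integral is therefore at most $\ell_n(S-t)\le0$.

Suppose that $y(s_0)\in[\frac18,\frac38]$ for some $s_0\in[0,t]$. As long as $y\in[0,\frac12]$, we have $|\dot y|=|a|\le1/(20S)$. Since $2S/(20S)<\frac18$, the point $y(s)$ lies in $(0,\frac12)$ for all $s\in[0,t]$. Then $y(t)\le y(0)$ by \eqref{drift}, and we conclude because $u$ is nondecreasing on $[0,\frac12]$.

Otherwise, for $s\in[0,t]$, the derivative $u'(y(s))$ vanishes unless $y(s)\in(\frac58,\frac78)$. On that arc, $u'<0$ and $\dot y\ge1-|a|>0$. So $u(y(s))$ is nonincreasing on $[0,t]$. If $y(0)\in(\frac58,\frac78)$, we are necessarily in this second situation, and the derivative of $u(y(s))$ at $s=0$ is negative.
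\end{proof}

\begin{lemma}\label{constant}
Every Lyapunov function $h$ of class $C^\sigma$ for $\psi$ on $\T\times Q$ is constant on $\T\times\{0\}$. In the toral version, $h$ is constant on $\T^2$.
\end{lemma}
\begin{proof}
We set all coordinates other than $y$ and $z$ equal to $0$. On the rectangle $[0,\frac12]\times[z_n,z_n+\delta_n]$, the field $V$ is constant and equal to $(\ell_n,\delta_n)$. So, if $0\le y\le\frac12-\ell_n$, the map $\psi_1$ sends $(y,z_n)$ to $(y+\ell_n,z_n+\delta_n)$. It follows that
\[
h(y+\ell_n,z_n)\le h(y+\ell_n,z_n+\delta_n)+C\sigma(\delta_n)\le h(y,z_n)+C\sigma(\delta_n).
\]
Given $0\le y<y'\le\frac12$, we iterate this $k_n:=\lfloor(y'-y)/\ell_n\rfloor$ times and find
\[
h(y+k_n\ell_n,z_n)\le h(y,z_n)+C\,\frac{\sigma(\delta_n)}{2\ell_n}.
\]
By \eqref{scales}, letting $n\to\infty$ gives $h(y',0)\le h(y,0)$. So $h(\cdot,0)$ is nonincreasing on $[0,\frac12]$. It is also nonincreasing on $[\frac12,1]$, because $(\frac12,1)\times\{0\}$ is an orbit along which $y$ increases. Being $1$-periodic, $h(\cdot,0)$ is constant.

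In the toral version, consider the continuous functions
\[
h_-(z):=\min_yh(y,z),\qquad h_+(z):=\max_yh(y,z).
\]
Each $\psi_t$ maps circles $\T\times\{z\}$ onto circles of the same kind, so $h_\pm$ are Lyapunov functions for $\dot z=\gamma(z)$. On $(0,1)$, the function $\gamma$ is positive except at isolated points. Hence $h_\pm$ are nonincreasing on $[0,1]$, and by periodicity they are constant. Since $h_-(0)=h_+(0)$, the function $h$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem 3]
\emph{Sufficiency.} By Theorem 2, it is enough to check that the flow is of class $C^\sigma$. This is clear in $(a)$. It is also clear in $(b)$ when $\mu(r)=O(r)$, for then the flow is Lipschitz. Assume \eqref{crit} and embed $M$ smoothly in a Euclidean space. The Euclidean and Riemannian distances on $M$ are bi-Lipschitz equivalent. The Euclidean distance $D(t)>0$ between two distinct solutions satisfies $|\dot D|\le C\mu(D)$, so
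\[
\int_{D(0)}^{D(t)}\frac{ds}{\mu(s)}\le CT\qquad\text{for }0\le t\le T .
\]
By \eqref{crit}, $D(t)\le\sigma(D(0))$ on $[0,T]$ whenever $D(0)$ is below a threshold depending only on $T$. Since $M$ is bounded, the flow is of class $C^\sigma$.

\smallskip
\emph{Necessity.} Take the local version of \eqref{V} with $m=\dim M$. The manifold $\T\times\R^{m-1}$ is diffeomorphic to $(\R^2\setminus\{0\})\times\R^{m-2}$, and hence to an open subset of any coordinate ball of $M$. We transport $V$ to $M$ and extend it by zero. The field has compact support, and the diffeomorphism is bi-Lipschitz on compact sets. So Lemma \ref{flow} holds on $M$, and Lemma \ref{constant} applies to every Lyapunov function of class $C^\sigma$ on $M$. We still call the flow $\psi$.

Let $\theta_0\ge0$ be smooth, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$, and put $\theta(\xi):=\prod_i\theta_0(\xi_i)$. The function $\theta$ is supported in $Q$. It is constant along orbits, because $z$ moves only inside $[-\frac1{10},\frac1{10}]$. By Lemma \ref{barrier}, a small positive multiple of $u(y)\theta(\xi)$, extended by zero, is $S$-monotone on $M$ and is not constant on the orbit of $p:=(\frac34,0)$. Lemma \ref{mono} gives $p\notin\SCR(\psi)$. By Lemma \ref{constant}, every Lyapunov function of class $C^\sigma$ is constant on the orbit of $p$. So none of them is strict outside $\SCR(\psi)$.

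If $M=\T^2$, take the toral version instead. Changing the Riemannian metric alters distances by bounded factors, so we may use the flat one. By Lemmas \ref{barrier} and \ref{mono}, $\SCR(\psi)$ misses $(\frac58,\frac78)\times\T$. By Lemma \ref{constant}, all Lyapunov functions of class $C^\sigma$ are constant.
\end{proof}

The second part of the next corollary shows that the waiting times $t(\eta)$ are indispensable in \eqref{BF}.

\begin{corollary}\label{cor:ABC}
Let $\mu$ be a modulus with $\mu(r)/r\to+\infty$ as $r\to0$. There is a uniquely integrable vector field of class $C^\mu$ on $\T^2$ whose flow $\psi$ has $\SCR(\psi)\ne\T^2$, and yet:
\begin{itemize}
\item[$(a)$] any two points are joined by chains of arbitrarily small cost, if all times $t_i\ge0$ are allowed;
\item[$(b)$] $\T^2$ is the only nonempty strongly stable set for which the neighborhoods $U_\eta$ can be chosen forward invariant.
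\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem 3$(b)$ with $\sigma(r)=r$, so that all Lipschitz Lyapunov functions for $\psi$ are constant. As observed in \cite{ABC}, the infimal cost of the chains in $(a)$ from a fixed point $x$ is a $1$-Lipschitz Lyapunov function of the endpoint. It vanishes at $x$, hence everywhere.

Let $B\neq\emptyset$ be strongly stable with forward invariant neighborhoods $U_\eta$. The function $x\mapsto\inf(\{\eta:\ x\in U_\eta\}\cup\{\rho\})$ does not increase along orbits, is $1$-Lipschitz by $(i)$, and vanishes on $B$. So it vanishes identically. Thus every $U_\eta$ equals $\T^2$, and $B=\T^2$ by $(ii)$.
\end{proof}

\begin{example}
Let $\mu(r)=r^\alpha$ with $0<\alpha<1$. A flow of class $C^\mu$ has an $\alpha$-H\"older Lyapunov function strict outside the strong chain recurrent set, and the exponent is optimal. For uniquely integrable $\alpha$-H\"older vector fields no modulus at all can be guaranteed, because $\int_0^1 ds/\mu(s)<+\infty$ rules out \eqref{crit}.

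Next let $\mu(r)=r\log(e+1/r)$. For $\sigma(r)=r^{1/j}$ and $r<1$, the integral in \eqref{crit} is at most $\log j$. Place the corresponding local counterexamples $V_j$, $j\ge1$, in disjoint balls of $M$. Choose $\varepsilon_j>0$ so small that $\sum_j\varepsilon_jV_j$ converges to a field of class $C^\mu$. This field is uniquely integrable by Osgood's theorem. In the $j$-th ball, the proof of necessity applies with $S/\varepsilon_j$ in place of $S$. We obtain a log-Lipschitz vector field for which no H\"older Lyapunov function, of any exponent, is strict outside the strong chain recurrent set.
\end{example}

Our last example shows that the restriction on the dimension in Theorem 3 is needed.

\begin{example}
Let $\phi$ be any continuous flow on $\T$ with $\SCR(\phi)\neq\T$, and let $h$ be given by Theorem 2. The set $\SCR(\phi)$ is closed and invariant, and it contains all fixed and periodic points. So each component of its complement is an open arc consisting of one orbit, along which $h$ strictly decreases. On each such arc, replace $h$ by the affine function with the same values at the endpoints. Since $h$ is $1$-Lipschitz on $\SCR(\phi)$, the result is a $1$-Lipschitz Lyapunov function strict outside $\SCR(\phi)$.
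\end{example}

\end{document}
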